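\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\nn}{\mathfrak{n}}

\title{The method of moments for intermittent stationary processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The high order moments of an intermittent partial sum process grow too fast to converge in its limit theorem. We show that, under weak dependence, they still determine that theorem. Let $Y(t)$ be the partial sums of a stationary sequence whose $L^p$ coupling coefficients decay as $t^{-\alpha}$, with $p\in[1,2]$ and $p<1+\alpha$, and suppose that $t^{\alpha-m}\E Y(t)^m\to c_m$ for all large $m$, with $c_m$ of at most factorial growth. No Markov, renewal or infinitely divisible structure is assumed. For $\alpha<1$ the limit is a $(1+\alpha)$-stable L\'evy process with parameters determined by the $c_m$, and the bound on $p$ is sharp. For $\alpha=1$ the limit is a Brownian motion that carries exactly half of the variance. For every $\alpha>0$ we obtain exact asymptotics of the tails and of all positive moments. We also prove that the $c_m$ are always generated by a scale invariant family of causal pulses, as they are for superpositions of Ornstein--Uhlenbeck type processes.
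\end{abstract}

\section{Introduction}

Superpositions of Ornstein--Uhlenbeck type (supOU) processes \cite{BN} are stationary processes whose marginal law and correlation function can be chosen separately. Grahovac, Leonenko, Sikorskii and Taqqu \cite{GLST} studied a centered non-Gaussian supOU process with light tails and correlations of order $t^{-\alpha}$. They found that, up to a slowly varying factor, its integral or partial sum $Y(t)$ satisfies
\begin{equation}\label{e:intro}
\E Y(t)^m\approx c_m\,t^{m-\alpha}
\end{equation}
for large $m$. They called this behavior \textit{intermittency}. In physics it is known as strong anomalous diffusion \cite{CMMV}.

The classical method of moments derives the convergence of $Y(t)/a_t$ from the convergence of $\E Y(t)^m/a_t^m$. Under \eqref{e:intro} no sequence $a_t$ works for all $m$, and \cite{GLST} records that attempts to read a limit theorem from these moments had failed. The limit theorems were later obtained from the explicit characteristic function \cite{GLT}, and the same approach has been extended to mixed moving averages \cite{GM}. Stable limits for bounded sequences are also known for Markov chains and dynamical systems that regenerate or admit an inducing scheme \cite{Gou,ZWV}. For such systems, the order of magnitude of moments and of large deviations is given in \cite{GouM,DGM}. These results depend on the construction of the model. They leave open what \eqref{e:intro} says about a general stationary process.

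Physics suggests an answer. For L\'evy walks, the numbers $c_m$ are the moments of an infinite measure, and the singularity of this measure at the origin matches the tail of the stable limit \cite{RDHB}. A matching ansatz of this kind is the basis of the general scaling theory in \cite{GVBR}.

In this paper we prove the matching principle for general stationary sequences. We assume \eqref{e:intro} and a weak dependence condition with the same rate $t^{-\alpha}$. The condition holds, for instance, for every bounded strongly mixing sequence with that rate. We show the following.
\begin{itemize}
\item The $c_m$ determine a measure $\mu$, and the limits $c_\pm=\lim_{u\downarrow0}u^{1+\alpha}\mu(\pm(u,\infty))$ always exist. In the large deviation zone below the scale $t$, one has $P(\pm Y(t)>x)=(c_\pm+o(1))\,t\,x^{-1-\alpha}$ (Theorem \ref{t:tails}).
\item If $\alpha<1$, then $Y(t)/t^{1/(1+\alpha)}$ converges to the stable law with tail constants $c_\pm$. If $\alpha=1$, then $Y(t)/\sqrt{t\log t}$ is asymptotically normal with variance $c_++c_-$, while its variance tends to $2(c_++c_-)$ (Theorem \ref{t:limit}).
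\item If $\alpha>1$, the tail is the sum of a Gaussian tail and the power term above, throughout the transition between them (Theorem \ref{t:nagaev}).
\item The exact asymptotics of $\E|Y(t)|^q$ follow for every $q>0$ (Theorem \ref{t:moments}).
\item The measure $\mu$ always has the form that it has for a Poisson superposition of causal pulses, and $c_\pm$ describe the total displacement of a pulse (Theorem \ref{t:structure}).
\end{itemize}
Thus the moments of high order determine a limit law which, for $\alpha<1$, does not even have a variance. Example \ref{x:sharp} shows that the range of the exponent $p$ in our dependence condition cannot be enlarged for this conclusion.

The doubling of the variance at $\alpha=1$ was proved for an explicit Markov chain in \cite{ZWV} and for billiards with cusps in \cite{BCD}. For strongly mixing sequences at this rate, asymptotic normality under the implicit normalization $\E|Y(t)|$ follows from \cite{MP}. What is new here is that the doubling is a general law and that the $c_m$ give the constant. The link between stable limits and large deviations of block sums goes back to Jakubowski \cite{Jak}, and is developed for heavy-tailed marginals in \cite{BJMW,MW}. Our marginals may be bounded, so the heavy tail has to be produced from the dependence. We use Bernstein blocks, coupling as in \cite{DP}, and the dyadic martingale argument of \cite{PU,WZ}. Theorem \ref{t:structure} is similar in spirit to the representations in \cite{Ros,BS}.

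Section \ref{s:cond} states the two conditions and Section \ref{s:blocks} contains the block approximation. The limit theorems are proved in Section \ref{s:limit} and the representation in Section \ref{s:structure}. In Section \ref{s:supou} we verify the conditions for nonlinear systems driven by a supOU process.

\section{Intermittency and weak dependence}\label{s:cond}

Let $\{X(k),\,k\in\mathbb Z\}$ be strictly stationary and centered, with finite moments of all orders, and let $\F_k=\sigma(X(j),\,j\le k)$. For a finite set $A$ of integers and for $t\in\mathbb N$, put
\[
Y(A)=\sum_{k\in A}X(k),\qquad Y(t)=Y(\{1,\dots,t\}).
\]
A process in continuous time is covered by taking for $X(k)$ its integral over $(k-1,k]$.

Fix a nonincreasing function $\rho:[0,\infty)\to(0,1]$, regularly varying at infinity with index $-\alpha<0$, and write
\[
\gamma=1+\alpha,\qquad N(x)=\rho(x)/x .
\]
The main case is $\rho(t)=t^{-\alpha}$ for $t\ge1$. We use Karamata's theorem and Potter's bounds \cite{BGT}. The latter state that for every $\varepsilon>0$,
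\[
C^{-1}k^{-\alpha-\varepsilon}\le\rho(kx)/\rho(x)\le Ck^{-\alpha+\varepsilon},\qquad k,x\ge1 .
\]
The constant $C$ may change from line to line.

\begin{definition}
Condition \textbf{(M)} holds if there is $m_0$ such that for every integer $m\ge m_0$ the limit
\[
c_m=\lim_{t\to\infty}\frac{\E Y(t)^m}{t^m\rho(t)}
\]
exists, and $|c_m|\le C^m m!$.
\end{definition}

We take $m_0$ even and larger than $2\alpha+2$. If $X$ is bounded, the growth bound on $c_m$ is automatic. By H\"older's inequality between even moments, (M) gives
\begin{equation}\label{e:B}
\E|Y(t)|^q\le C_q\,t^q\rho(t),\qquad t\ge1,\ q\ge m_0 .
\end{equation}

\begin{lemma}\label{l:mu}
Under (M) there is a measure $\mu$ on $\R\setminus\{0\}$, determined by the $c_m$, such that $c_m=\int y^m\mu(dy)$ for $m>m_0$ and
\[
P(Y(t)/t\in A)/\rho(t)\to\mu(A)<\infty
\]
for every Borel set $A$ bounded away from $0$ with $\mu(\partial A)=0$.
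\end{lemma}

\begin{proof}
The moments of the finite measures $y^{m_0}P(Y(t)/t\in dy)/\rho(t)$ converge to $c_{m_0+k}$, $k\ge0$. The growth bound makes this moment problem determinate, so the measures converge weakly to the finite measure with these moments. Restrict the limit to $\R\setminus\{0\}$ and divide it by $y^{m_0}$.
\end{proof}

Let $W_p$ denote the Wasserstein distance of order $p$ between laws on $\R$.

\begin{definition}
Condition \textbf{(W)} holds if there is $p\in[1,2]$ with $p<1+\alpha$ such that, for all integers $g,t\ge1$, the increment $\Delta=Y(g+t)-Y(g)$ satisfies
\begin{equation}\label{e:W}
\E\, W_p^p\big(P_{\Delta|\F_0},P_\Delta\big)\le C\,t^p\rho(g).
\end{equation}
\end{definition}

The left side of \eqref{e:W} is the smallest value of $\E|\Delta-\Delta^*|^p$ over copies $\Delta^*$ of $\Delta$ that are independent of $\F_0$. The minimum is attained by the conditional quantile transform, which uses $\Delta$, $\F_0$ and one independent uniform variable. In particular, \eqref{e:W} implies
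\begin{equation}\label{e:proj}
\E|\E(\Delta\mid\F_0)|^p\le C\,t^p\rho(g).
\end{equation}

\begin{example}
Suppose that $|X(k)|\le M$ and that the strong mixing coefficients of $X$ are $O(\rho(g))$. Then
\[
\E W_1(P_{\Delta|\F_0},P_\Delta)=\int_{-Mt}^{Mt}\E\big|P(\Delta\le z\mid\F_0)-P(\Delta\le z)\big|\,dz\le Ct\rho(g),
\]
so (W) holds with $p=1$. The same is true for sequences that are $\tau$-dependent \cite{DP} with rate $\rho$.
\end{example}

\begin{example}\label{x:shift}
Let $X(k)$ be a fixed function of i.i.d.\ variables $\epsilon_k,\epsilon_{k-1},\dots$, and let $X^*(k)$ be obtained by resampling the $\epsilon_j$ with $j\le0$. If $\E|X(k)-X^*(k)|^p\le C\rho(k)$, then \eqref{e:W} follows from Minkowski's inequality.
\end{example}

\textit{Conditions (M) and (W) are assumed throughout Sections \ref{s:blocks}--\ref{s:structure}.}

\section{Approximation by independent blocks}\label{s:blocks}

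\subsection{Preliminaries}

We recall four classical facts. For martingale differences $d_j$ and $1\le p\le2$, one has $\E|\sum d_j|^p\le2\sum\E|d_j|^p$ \cite{vBE}. Next, let $\xi_j$ be independent and centered, with $s^2=\sum\E\xi_j^2$. For $x,y>0$ and $q\ge2$, the Fuk--Nagaev inequalities \cite[Section 1]{Nag} give
\begin{align}
P\Big(\sum\xi_j>x\Big)&\le C_q\,x^{-q}\sum\E|\xi_j|^q+\exp\big(-x^2/(C_qs^2)\big),\label{e:FN1}\\
P\Big(\sum\xi_j>x,\ \max\xi_j\le y\Big)&\le\big(es^2/(xy)\big)^{x/y}.\label{e:FN2}
\end{align}
Finally, let $\overline\Phi$ be the standard normal tail. If $s=1$ and $|\xi_j|\le\varepsilon$, then as $\varepsilon\to0$ \cite{Fel}
\begin{equation}\label{e:Cramer}
P\Big(\sum\xi_j>u\Big)=\overline\Phi(u)\big(1+O((1+u^3)\varepsilon)\big),\qquad 0\le u\le\varepsilon^{-1/3}.
\end{equation}
The next lemma is the usual form of the one big jump principle.

\begin{lemma}\label{l:jump}
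Let $B_1,\dots,B_n$ be i.i.d.\ and centered, with sum $S$. For $x>0$ put $\kappa=n\E B_1^2/x^2$ and $\Pi(u)=nP(B_1>ux)$. For $\delta,\eta\in(0,1)$ and $k\ge1$,
\begin{align*}
P(S>x,\ \max B_j>\eta x)&\le\Pi(1-\delta)+\Pi(\eta)\kappa/\delta^2,\\
P(S>x,\ \max B_j>x)&\ge\Pi(1+\delta)\big(1-\kappa/\delta^2-\Pi(1+\delta)\big),\\
P(S>x,\ \max B_j\le x/k)&\le(ek\kappa)^k .
\end{align*}
\end{lemma}

\begin{proof}
If $S>x$, then for each $j$ either $B_j>(1-\delta)x$ or $S-B_j>\delta x$. A union bound and Chebyshev's inequality give the first line. For the second, apply Bonferroni's inequality to the events $\{B_j>(1+\delta)x,\ S-B_j\ge-\delta x\}$. The third is \eqref{e:FN2}.
\end{proof}

\subsection{Coupling}

The restriction $p<1+\alpha$ allows the errors made on different blocks to be added as if they were independent.

\begin{lemma}\label{l:couple}
Let $I_1<I_2<\cdots$ be intervals of at most $b$ integers, with at least $g\ge1$ integers between consecutive ones. On an extended probability space there are independent variables $B_j\overset{d}{=}Y(I_j)$ such that for every $n$
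\[
\E\Big|\sum_{j=1}^n\big(Y(I_j)-B_j\big)\Big|^p\le C\,n\,b^p\rho(g).
\]
\end{lemma}

\begin{proof}
Let $e_j=\max I_j$ and $e_0=\min I_1-g-1$. Take i.i.d.\ uniform variables $\vartheta_j$ independent of $X$, put $\G_j=\F_{e_j}\vee\sigma(\vartheta_1,\dots,\vartheta_j)$, and write $\E_j=\E(\cdot\mid\G_j)$. The quantile transform gives a $\G_j$-measurable copy $B_j$ of $Y(I_j)$ that is independent of $\G_{j-1}$ and attains the left side of \eqref{e:W}. The $B_j$ are then independent.

Put $D_j=Y(I_j)-B_j$ and $A=Cb\rho(g)^{1/p}$, and choose $\theta$ with $1-1/p<\theta<\min(1,\alpha/p)$. This is possible because $p<1+\alpha$. For $1\le k\le j$ we have $\E_{j-k}B_j=0$, and there are at least $kg$ integers between $e_{j-k}$ and $I_j$. By \eqref{e:W}, \eqref{e:proj} and Potter's bounds,
\[
\|D_j\|_p\le A,\qquad\|\E_{j-k}D_j\|_p\le Ak^{-\theta}.
\]
Let $n\le2^r<2n$ and replace $D_j$ by $0$ for $j>n$. Telescoping the conditional expectations along dyadic intervals gives
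\[
\sum_jD_j=\sum_j(D_j-\E_{j-1}D_j)+\sum_{l=0}^{r-1}\ \sum_{0\le i<2^{r-l-1}}d_{l,i}+\E_0\sum_jD_j,
\]
where
\[
d_{l,i}=\big(\E_{(2i+1)2^l}-\E_{2i2^l}\big)\sum_{(2i+1)2^l<j\le(2i+2)2^l}D_j .
\]
For fixed $l$ the $d_{l,i}$ are martingale differences, and $\|d_{l,i}\|_p\le CA2^{l(1-\theta)}$. Hence
\[
\Big\|\sum_jD_j\Big\|_p\le CA\,2^{r/p}+CA\sum_{l=0}^r2^{(r-l)/p}2^{l(1-\theta)}\le CA\,n^{1/p}.\qedhere
\]
\end{proof}

\subsection{Bounds on the variance and the tails}

Put $v(t)=\E Y(t)^2$ and $V(x)=1+\max_{1\le s\le3x}v(s)/s$ for $x\ge1$.

\begin{lemma}\label{l:var}
If $\alpha<1$, then $V(x)\le Cx\rho(x)$. If $\alpha=1$, then $V(x)=x^{o(1)}$. If $\alpha>1$, there are $\sigma\ge0$ and $\varepsilon_0>0$ such that $v(t)/t=\sigma^2+O(t^{-\varepsilon_0})$.
\end{lemma}

\begin{proof}
Let $J\subset(2^i,2^{i+1}]$ be an interval. By \eqref{e:proj} and \eqref{e:B}, the moments of orders $p$ and $m_0$ of $2^{-i}\E(Y(J)\mid\F_0)$ are at most $C\rho(2^i)$. By H\"older's inequality the same holds for every order $r\in[p,2]$. Therefore
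\begin{equation}\label{e:hr}
h_r(t):=\|\E(Y(t)\mid\F_0)\|_r\le C+C\sum_{2^i<t}2^i\rho(2^i)^{1/r}.
\end{equation}
With $1/r+1/r'=1$, stationarity gives
\begin{equation}\label{e:add}
|v(s+t)-v(s)-v(t)|\le2\|Y(s)\|_{r'}\,h_r(t).
\end{equation}
Taking $r=2$ and $s=t$, we get $\sqrt{v(2t)/(2t)}\le\sqrt{v(t)/t}+h_2(t)/(2\sqrt t)$. In the three cases, \eqref{e:hr} bounds $h_2(t)$ by $Ct\rho(t)^{1/2}$, $t^{1/2+o(1)}$ and $Ct^{1/2-\varepsilon_0}$ respectively. Summation shows that $v(t)/t$ is at most $Ct\rho(t)$, $t^{o(1)}$ and $C$ along powers of $2$. Binary expansion and Minkowski's inequality extend these bounds to all $t$.

If $\alpha>1$, the right side of \eqref{e:add} is now at most $C(s+t)^{1-\varepsilon_0}$. Repeatedly splitting $k$ into $\lfloor k/2\rfloor$ and $\lceil k/2\rceil$ gives $|v(ks)-kv(s)|\le Cks^{1-\varepsilon_0}$. Comparing both $v(s)/s$ and $v(t)/t$ with $v(st)/(st)$, we see that they differ by at most $C(s^{-\varepsilon_0}+t^{-\varepsilon_0})$.
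\end{proof}

\begin{lemma}\label{l:tail}
Let $x\ge1$, and let $A$ be a finite union of disjoint intervals, each containing at least $x$ integers. Then
\begin{equation}\label{e:tail}
P(|Y(A)|>x)\le C|A|N(x)+4\exp\Big(-\frac{x^2}{C|A|V(x)}\Big).
\end{equation}
If $x\ge t$, then $P(|Y(t)|>x)\le CtN(x)$. Thus \eqref{e:tail} holds for $A=\{1,\dots,t\}$ and all $x\ge1$. If $\alpha<1$, the exponential term can be omitted.
\end{lemma}

\begin{proof}
Cut $A$ into at most $|A|/x$ intervals with lengths in $[x,3x]$. Apply Lemma \ref{l:couple} with $g=\lceil x\rceil$ to the odd numbered intervals, and separately to the even numbered ones. By Markov's inequality, each coupling error exceeds $x/4$ with probability at most $C|A|N(x)$. To each of the two independent sums apply \eqref{e:FN1} with $q=m_0$. Here $s^2\le|A|V(x)$, and $\sum\E|\xi_j|^q\le C|A|x^{q-1}\rho(x)$ by \eqref{e:B}. This proves \eqref{e:tail}.

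For $x\ge t$, \eqref{e:B} and Potter's bounds give $P(|Y(t)|>x)\le C(t/x)^{m_0}\rho(t)\le CtN(x)$. The last claim follows from $e^{-1/u}\le u$ and Lemma \ref{l:var}.
\end{proof}

\begin{lemma}\label{l:reduce}
For integers $b\ge g\ge1$ there are i.i.d.\ copies $B_1,B_2,\dots$ of $Y(b)$, with partial sums $S_n$, that have the following property. Let $t\ge2b$, $n=\lfloor t/(b+g)\rfloor$ and $r=tg/b+2b$. Then for $1\le x\le g$,
\[
P(|Y(t)-S_n|>2x)\le C\,\frac{t\,b^{p-1}\rho(g)}{x^p}+CrN(x)+4\exp\Big(-\frac{x^2}{CrV(x)}\Big).
\]
\end{lemma}

\begin{proof}
Divide the positive integers into blocks of length $b$ alternating with gaps of length $g$. Apply Lemma \ref{l:couple} and Markov's inequality to the first $n$ blocks. The rest of $\{1,\dots,t\}$ has at most $r$ points and consists of intervals of length at least $g$, so Lemma \ref{l:tail} applies to it.
\end{proof}

\section{From moments to limit theorems}\label{s:limit}

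\subsection{Large deviations}

Lemma \ref{l:mu} describes deviations of order $t$. We now pass to smaller deviations. A deviation of size $x$ over a long time turns out to come from a single block of length $Kx$, with $K$ large but fixed, and Lemma \ref{l:mu} applies to such a block. The answer cannot depend on $K$, and this forces $\mu$ to have a power singularity at the origin.

\begin{theorem}\label{t:tails}
The limits
\[
c_+=\lim_{u\downarrow0}u^\gamma\mu((u,\infty)),\qquad c_-=\lim_{u\downarrow0}u^\gamma\mu((-\infty,-u))
\]
exist and are finite. Let $x=x(t)$ satisfy $x/t\to0$. If $\alpha<1$, suppose that $tN(x)\to0$. If $\alpha\ge1$, suppose that $x\ge t^{1/2+\varepsilon}$ for some $\varepsilon>0$. Then
\begin{equation}\label{e:LD}
P(\pm Y(t)>x)=(c_\pm+o(1))\,tN(x).
\end{equation}
\end{theorem}

\begin{proof}
It is enough to treat the right tail. Fix any sequence $x$ as in the statement; for instance, $x=t^{1-\varepsilon}$ with small $\varepsilon$ is one. Then $x\to\infty$ and $\lambda:=tN(x)\to0$. For fixed $K\ge1$ put $\kappa=tV(Kx)/x^2$. By Lemma \ref{l:var}, $\kappa=O(\lambda)$ if $\alpha<1$. If $\alpha\ge1$, then $\kappa=O(t^{-\varepsilon})$ and $\lambda\ge\rho(t)$. In both cases $\kappa\to0$, and $\kappa^k=o(\lambda)$ for some integer $k\ge2$.

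Let $\underline L$ and $\overline L$ be the lower and upper limits of $P(Y(t)>x)/\lambda$. They are finite by Lemma \ref{l:tail}. Fix $\delta,\eta\in(0,1/4)$ and $K\ge1/\eta$. Apply Lemma \ref{l:reduce} with $b=\lceil Kx\rceil$, $g=\lceil\eta Kx\rceil$ and threshold $\delta x$. Since $r\sim\eta t$, regular variation gives
\[
\limsup_{t\to\infty}\frac{P(|Y(t)-S_n|>2\delta x)}{\lambda}\le\mathcal E:=C\delta^{-p}\eta^{-\alpha}K^{p-\gamma}+C\eta\,\delta^{-\gamma},
\]
where $C$ does not depend on $\delta$, $\eta$ or $K$.

We have $n\sim t/((1+\eta)Kx)$ and $\rho(b)\sim K^{-\alpha}\rho(x)$. By Lemma \ref{l:mu}, for $u>0$ all limit points of $nP(B_1>ux)/\lambda$ lie between
\[
(1+\eta)^{-1}K^{-\gamma}\mu((u/K,\infty))\quad\text{and}\quad K^{-\gamma}\mu([u/K,\infty)).
\]
Moreover $n\E B_1^2\le\kappa x^2$. Apply Lemma \ref{l:jump} at the levels $(1\pm2\delta)x$, taking $1/k$ as the cutoff in its first inequality. With $\chi(u)=u^\gamma\mu((u,\infty))$ we obtain
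\[
\overline L\le\frac{\chi((1-4\delta)/K)}{(1-4\delta)^\gamma}+\mathcal E,\qquad
\underline L\ge\frac{\chi((1+4\delta)/K)}{(1+\eta)(1+4\delta)^\gamma}-\mathcal E .
\]
Take the lower limit as $K\to\infty$ in the first inequality and the upper limit in the second. Then let $\eta\to0$ and finally $\delta\to0$. Since $p<\gamma$, this yields
\[
\limsup_{u\downarrow0}\chi(u)\le\underline L\le\overline L\le\liminf_{u\downarrow0}\chi(u).
\]
All four numbers are therefore equal.
\end{proof}

\begin{remark}
Integrating the tail of $\mu$ gives
\[
\gamma c_\pm=\lim_{q\downarrow\gamma}\,(q-\gamma)\int(y_\pm)^q\mu(dy),
\]
where $y_\pm$ are the positive and negative parts of $y$. So one continues the moment amplitudes from large integers to real orders, and $c_\pm$ are read off from the residue at $q=1+\alpha$. We write $c_*=c_++c_-$.
\end{remark}

\subsection{The limit theorem}

\begin{theorem}\label{t:limit}
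As $t\to\infty$,
\[
\{Y(\lfloor tu\rfloor)/a_t,\ u\ge0\}\to\{Z(u),\ u\ge0\}
\]
in the sense of finite dimensional distributions, where $a_t$ and the possibly degenerate L\'evy process $Z$ are as follows.
\begin{enumerate}
\item[(i)] If $\alpha<1$, then $a_t$ is any sequence with $tN(a_t)\to1$, and $Z$ is $\gamma$-stable with
\[
\log\E e^{i\zeta Z(1)}=\gamma\int_0^\infty\big[c_+(e^{i\zeta y}-1-i\zeta y)+c_-(e^{-i\zeta y}-1+i\zeta y)\big]\frac{dy}{y^{1+\gamma}}.
\]
\item[(ii)] If $\rho(t)=1/t$ for $t\ge1$, then $a_t=\sqrt{t\log t}$ and $Z$ is a Brownian motion with $\E Z(1)^2=c_*$. In contrast, $\E Y(t)^2/a_t^2\to2c_*$.
\item[(iii)] If $\alpha>1$, then $a_t=\sqrt t$ and $Z$ is a Brownian motion with $\E Z(1)^2=\sigma^2$.
\end{enumerate}
\end{theorem}

\begin{proof}
In case (ii) we first improve Lemma \ref{l:var}. Integrating the bound of Lemma \ref{l:tail} over $x\le t$, and using \eqref{e:B} for $x>t$, we get
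\begin{equation}\label{e:q2}
\E|Y(t)|^q\le C_qt^{q-1},\qquad q>2 .
\end{equation}
Take $r\in(p,2)$ in \eqref{e:add}. By \eqref{e:hr} and \eqref{e:q2}, the right side is at most $Cs^{1/r}t^{1/r'}\le C(s+t)$. Repeated halving gives $v(t)\le Ct\log(2t)$.

Write $a=a_t$. In all three cases we now have $tN(a)=O(1)$ and $tV(a)=O(a^2)$. Choose $\theta\in((p-1)/\alpha,1)$ and put
\[
L=(\log t)^{1/2},\qquad b=\lceil aL\rceil,\qquad g=\lceil aL^\theta\rceil .
\]
Apply Lemma \ref{l:reduce} at time $\lfloor tu\rfloor$ with threshold $\delta a$. The first term is of order at most $L^{p-1}\rho(aL^\theta)/\rho(a)$, which tends to $0$ because $\theta\alpha>p-1$. The other two terms tend to $0$ because $r=o(t)$. Thus $Y(\lfloor tu\rfloor)$ differs by $o_P(a)$ from the sum of the first $n(u)\sim ut/b$ variables $B_j$, and the same $B_j$ serve for all $u$. It remains to find the limit of $a^{-1}\sum_{j\le t/b}B_j$.

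\medskip\textbf{Case (i).} Theorem \ref{t:tails}, applied at time $b$, gives
\[
(t/b)\,P(\pm Y(b)>ya)\to c_\pm y^{-\gamma},\qquad y>0 .
\]
For $y\ge1/a$, Lemma \ref{l:tail} bounds the left side by $C(y^{-\gamma-\varepsilon}+y^{-\gamma+\varepsilon})$, for any fixed $\varepsilon>0$. Since $Y(b)$ is centered,
\[
\frac tb\big(\E e^{i\zeta Y(b)/a}-1\big)=\sum_\pm\int_0^\infty(\pm i\zeta)(e^{\pm i\zeta y}-1)\,\frac tb\,P(\pm Y(b)>ya)\,dy .
\]
The range $y<1/a$ contributes $O(t/(ba^2))=o(1)$. As $1<\gamma<2$, dominated convergence applies to the rest, and an integration by parts gives the stated exponent.

\medskip\textbf{Case (iii).} Lemma \ref{l:tail} gives $\E|Y(b)|^q\le Cb^{q/2}$ for $2<q<\gamma$. Lyapunov's condition holds, and $v(b)/b\to\sigma^2$.

\medskip\textbf{Case (ii).} By \eqref{e:q2}, $(t/b)\E|Y(b)|^3/a^3=O(1/L)$, so Lyapunov's condition holds again. Put $w(t)=v(t)/t$. Then $Y(t)/a$ is asymptotically normal with the bounded variance $w(b)/\log t$. To identify this variance, write
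\[
\frac{v(t)}{a^2}=\frac1{a^2}\int_0^\infty2xP(|Y(t)|>x)\,dx
\]
and split the integral at $Ka$, $t^{1/2+\varepsilon}$ and $t^{1-\varepsilon}$. Let $\varepsilon_K$ denote a quantity that tends to $0$ as $K\to\infty$, uniformly in $t$.

The first part is $w(b)/\log t+\varepsilon_K+o(1)$, by asymptotic normality. The second and fourth parts are at most $C\varepsilon+\varepsilon_K+o(1)$, by Lemma \ref{l:tail} and \eqref{e:B}. The third part is $c_*(1-4\varepsilon)+o(1)$. Indeed, \eqref{e:LD} holds along every sequence in that range, and hence uniformly. Letting $K\to\infty$ and $\varepsilon\to0$, we get
\[
w(t)=w(b)+(c_*+o(1))\log t .
\]
Now $\log b\sim\frac12\log t$. The finite upper limit $\overline w$ and lower limit $\underline w$ of $w(t)/\log t$ therefore satisfy $\overline w\le\overline w/2+c_*$ and $\underline w\ge\underline w/2+c_*$. Both equal $2c_*$, and so $w(b)/\log t\to c_*$.
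\end{proof}

\subsection{The transition from Gaussian to power tails}

For $\alpha>1$ the central limit theorem and the large deviations combine into one formula, of the kind known for i.i.d.\ variables with regularly varying tails \cite{Nag}.

\begin{theorem}\label{t:nagaev}
Let $\alpha>1$ and $\sigma>0$. If $x=x(t)\ge\sqrt t$ and $x/t\to0$, then
\[
P(\pm Y(t)>x)=(1+o(1))\,\overline\Phi\Big(\frac{x}{\sigma\sqrt t}\Big)+(c_\pm+o(1))\,tN(x).
\]
\end{theorem}

\begin{proof}
We treat the right tail. Write $\Psi(x)=\overline\Phi(x/(\sigma\sqrt t))$ and $\lambda=tN(x)$. By Theorems \ref{t:tails} and \ref{t:limit} and a subsequence argument, we may assume that $x/\sqrt t\to\infty$ and $x=t^{1/2+o(1)}$. Then $\lambda=t^{1-\gamma/2+o(1)}$. For a small fixed $\eta>0$ put
\[
b=\lceil t^{3/4}\rceil,\qquad g=\lceil t^{3/4-\eta}\rceil,\qquad z=t^{1/2-\eta^2}.
\]
In Lemma \ref{l:reduce} with threshold $z$, the three terms are at most
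\[
\lambda\,t^{(p-\gamma)/4+\alpha\eta+p\eta^2+o(1)},\qquad\lambda\,t^{-\eta+\gamma\eta^2+o(1)},\qquad4\exp(-t^{\eta-2\eta^2}/C).
\]
For small $\eta$ they are all $o(\lambda)$. Replacing $x$ by $x\pm2z$ changes $\Psi(x)$ and $\lambda$ by factors $1+o(1)$. It therefore suffices to prove the formula for $S_n$.

Call $B_j$ big if $|B_j|>z$, and let $J$ be the number of big summands. By Lemmas \ref{l:var} and \ref{l:tail} and Karamata's theorem, there is $c>0$ such that $n\E B_1^2=\sigma^2t(1+O(t^{-c}))$ and
\[
n\,\E\big[|B_1|^i;\ |B_1|>z\big]=O(t^{i/2-c}),\qquad i=0,1,2 .
\]
Given that $J=j$, and given the positions and values of the big summands, the others are i.i.d.\ and bounded by $z$. For fixed $j$, their sum has mean $O(t^{1/2-c})$ and variance $\sigma^2t(1+O(t^{-c}))$. By \eqref{e:Cramer}, it exceeds $u$ with probability $(1+o(1))\Psi(u)$, uniformly in $0\le u\le x$.

Since $P(J=0)\to1$, it follows that $P(S_n>x,\,J=0)\sim\Psi(x)$. Fix $k$ so large that $P(J>k)=O(t^{-c(k+1)})=o(\lambda)$. For small fixed $\delta>0$ and large $t$,
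\begin{align*}
P(S_n>x,\ 1\le J\le k,\ \max B_j\le\delta x)&\le Ct^{-c}\,\Psi((1-k\delta)x)\le Ct^{-c}\,\Psi(x)^{1-3k\delta}\\
&\le Ct^{-c}\lambda^{-3k\delta}(\Psi(x)+\lambda)=o(\Psi(x)+\lambda).
\end{align*}
It remains to consider $\max B_j>\delta x$, which implies $J\ge1$. Theorem \ref{t:tails} at time $b$ gives $nP(B_1>ux)=(c_+u^{-\gamma}+o(1))\lambda$, and $n\E B_1^2/x^2\to0$. By Lemma \ref{l:jump}, all limit points of $P(S_n>x,\,\max B_j>\delta x)/\lambda$ lie between $c_+(1+\delta)^{-\gamma}$ and $c_+(1-\delta)^{-\gamma}$. Let $\delta\to0$.
\end{proof}

\subsection{Moments of all orders}

To keep the formulas short, we state the next result for a pure power.

\begin{theorem}\label{t:moments}
Let $\rho(t)=t^{-\alpha}$ for $t\ge1$, and put $q_c=\max(1+\alpha,2\alpha)$ and $c(q)=\int|y|^q\mu(dy)$. With $a_t$ and $Z$ as in Theorem \ref{t:limit},
\[
\E|Y(t)|^q=\begin{cases}
(\E|Z(1)|^q+o(1))\,a_t^q,&0<q<q_c,\\
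(\alpha c_*+o(1))\,t\log t,&q=q_c,\ \alpha<1,\\
(2c_*+o(1))\,t\log t,&q=q_c,\ \alpha=1,\\
(\E|Z(1)|^q+c(q)+o(1))\,t^\alpha,&q=q_c,\ \alpha>1,\\
(c(q)+o(1))\,t^{q-\alpha},&q>q_c .
\end{cases}
\]
In particular, if $\mu\ne0$ and $Z$ is nondegenerate, the scaling function of \cite{GLST} is
\[
\tau_Y(q)=\lim_{t\to\infty}\frac{\log\E|Y(t)|^q}{\log t}=\max\Big(\frac q{\min(2,1+\alpha)},\ q-\alpha\Big),\qquad q>0 .
\]
\end{theorem}

\begin{proof}
Write $a=a_t$ and split $\int_0^\infty qx^{q-1}P(|Y(t)|>x)\,dx$ at $Ka$ and $t/K$. By Theorem \ref{t:limit}, the first part is
\[
a^q\big(\E\min(|Z(1)|,K)^q+o(1)\big).
\]
By Lemma \ref{l:mu}, \eqref{e:B} and dominated convergence, the third part is
\[
t^{q-\alpha}\Big(\int(|y|^q-K^{-q})_+\,\mu(dy)+o(1)\Big).
\]
Theorem \ref{t:tails} shows that $c(q)<\infty$ for $q>\gamma$. By Lemma \ref{l:tail}, the middle part is at most
\[
Ct\int_{Ka}^{t/K}x^{q-1-\gamma}\,dx+\varepsilon_Ka^q,\qquad\text{where }\varepsilon_K\to0\text{ as }K\to\infty .
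\]
Since $t=O(a^\gamma)$, the first term here is at most $CK^{q-\gamma}a^q$ if $q<\gamma$. It is at most $CK^{\gamma-q}t^{q-\alpha}$ if $q>\gamma$, and it is $O(t\log t)=o(a^q)$ if $q=\gamma>2$. Now $t^{q-\alpha}=o(a^q)$ for $q<q_c$, and $a^q=o(t^{q-\alpha})$ for $q>q_c$. Letting $K\to\infty$ gives the first, fourth and fifth lines.

The third line is part of Theorem \ref{t:limit}. For the second, $q=\gamma<2$ and the two outer parts are $O(t)$. By Theorem \ref{t:tails}, the range $t^{1/\gamma+\varepsilon}\le x\le t^{1-\varepsilon}$ contributes $(\gamma c_*(1-1/\gamma-2\varepsilon)+o(1))\,t\log t$. By Lemma \ref{l:tail}, the rest of the middle part is at most $C\varepsilon\,t\log t$. Let $\varepsilon\to0$.
\end{proof}

\section{The structure of intermittent processes}\label{s:structure}

A supOU process is a sum of pulses that start at Poisson times and decay on widely different time scales. We now show that the intermittency of every process satisfying (M) and (W) has a description of this kind.

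By a \textit{pulse} we mean a continuous function $F:\R\to\R$ that vanishes on $(-\infty,0]$. We think of $F(s)$ as the displacement accumulated by age $s$. For $r>0$ put $D_rF=F(r\,\cdot)/r$.

\begin{theorem}\label{t:structure}
There is a $\sigma$-finite measure $Q$ on pulses such that $Q\circ D_r^{-1}=r^{-\gamma}Q$ for all $r>0$, and
\begin{equation}\label{e:rep}
\mu(A)=\int\!\!\int_\R\one_A\big(F(1-u)-F(-u)\big)\,du\,Q(dF)
\end{equation}
for Borel sets $A\subset\R\setminus\{0\}$. The total displacement $F(\infty)=\lim_{s\to\infty}F(s)$ exists for $Q$-almost every $F$, and
\begin{equation}\label{e:total}
Q(\pm F(\infty)>x)=c_\pm x^{-\gamma},\qquad x>0 .
\end{equation}
In particular, $c_m=\iint(F(1-u)-F(-u))^m\,du\,Q(dF)$ for $m>m_0$.
\end{theorem}

\begin{proof}
\textbf{Step 1: a limit measure on paths.} We use convergence of measures away from the origin, as in \cite{HL}. Extend $Y$ to $\R$ by requiring $Y(0)=0$, $Y(k)-Y(k-1)=X(k)$ and linearity between integers. Put $\widetilde Y(s)=Y(s+\vartheta)-Y(\vartheta)$, where $\vartheta$ is uniform on $[0,1]$ and independent of $X$. This process has stationary increments. They differ from increments of $Y$ between integer times by a remainder whose moments of every order are uniformly bounded. For each $\delta>0$, the remainder exceeds $\delta t$ with probability $o(\rho(t))$.

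Let $\mathcal C$ be the space of continuous $\omega:\R\to\R$ with $\omega(0)=0$, under locally uniform convergence. For real $t\ge1$, let $\nu_t$ be the law of $\widetilde Y(t\,\cdot)/t$ divided by $\rho(t)$. With $q=m_0$ and $0<h\le1$, \eqref{e:B} gives
\[
\int|\omega(s+h)-\omega(s)|^q\,d\nu_t\le Ch^q\rho(th)/\rho(t)\le Ch^{q-\alpha-1}.
\]
Since $q-\alpha-1>1$, Kolmogorov's criterion bounds the $\nu_t$-integral of the $q$-th power of a H\"older norm on $[-k,k]$, uniformly in $t$. Put
\[
\Xi(\omega)=\sum_{k\ge1}\varepsilon_k\min\Big(1,\sup_{[-k,k]}|\omega|\Big)^q,
\]
where $\varepsilon_k>0$ decrease fast enough. Then the measures $\Xi\,d\nu_t$ are uniformly bounded and tight.

Let $\mathcal T$ be the class of bounded continuous functions on $\mathcal C$ that vanish near $0$. For $f\in\mathcal T$, the function $f/\Xi$ is bounded and continuous. Hence there are a sequence $T\to\infty$ and a $\sigma$-finite measure $\nu$ on $\mathcal C\setminus\{0\}$ such that
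\[
\frac1{\log T}\int_1^T\Big(\int f\,d\nu_t\Big)\frac{dt}t\to\int f\,d\nu,\qquad f\in\mathcal T .
\]
The class $\mathcal T$ determines $\nu$. It is preserved by the maps $D_r$ and by the shifts $\omega\mapsto\omega(u+\cdot)-\omega(u)$. Each $\nu_t$ is shift invariant, and $\nu_t\circ D_r^{-1}=(\rho(rt)/\rho(t))\,\nu_{rt}$. Therefore $\nu$ is shift invariant and $\nu\circ D_r^{-1}=r^{-\alpha}\nu$. By Lemma \ref{l:mu}, $\nu(\omega(1)\in A)=\mu(A)$ whenever $0\notin A$.

\medskip\textbf{Step 2: almost every path has a starting time.} Let $f\in\mathcal T$ take values in $[0,1]$ and depend only on the restriction of $\omega$ to $(-\infty,0]$. Then $f_t=f(\widetilde Y(t\,\cdot)/t)$ is measurable with respect to $\F_1\vee\sigma(\vartheta)$, and $\E f_t=O(\rho(t))$.

For $s,h>0$ let $\Delta=Y(\lfloor t(s+h)\rfloor)-Y(\lfloor ts\rfloor)$. Let $\Delta^*$ be a copy of $\Delta$, independent of $\F_1\vee\sigma(\vartheta)$, given by (W). Since $\E|\Delta/t|^p\to0$ by Lemma \ref{l:var},
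\[
\E\big[f_t\,|\Delta/t|^p\big]\le2\,\E|(\Delta-\Delta^*)/t|^p+2\,\E f_t\;\E|\Delta/t|^p\le\big(Ch^ps^{-\alpha}+o(1)\big)\rho(t).
\]
The interpolation remainder adds $o(\rho(t))$. Truncating the $p$-th power, passing to the limit and removing the truncation, we get
\[
\int f\,|\omega(s+h)-\omega(s)|^p\,d\nu\le Ch^ps^{-\alpha},
\]
where $C$ does not depend on $f$. Define the starting time
\[
\beta(\omega)=\sup\{u:\ \omega\text{ is constant on }(-\infty,u]\}\in[-\infty,\infty).
\]
The functions $f=\min(1,(k\sup_{[-k,0]}|\omega|-1)_+)$ increase to $\one\{\beta<0\}$ as $k\to\infty$. Hence
\begin{equation}\label{e:star}
\int_{\{\beta<0\}}|\omega(s+h)-\omega(s)|^p\,d\nu\le Ch^ps^{-\alpha},\qquad s,h>0 .
\end{equation}
The set $\{\beta=-\infty\}$ is shift invariant, so the integral over it does not depend on $s\in\R$. Letting $s\to\infty$ shows that this integral is zero. As this holds for all $h$ and $\nu$ does not charge the zero path, $\nu(\beta=-\infty)=0$.

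We may thus identify $\omega$ with the pair $(\beta,F)$, where $F=\omega(\beta+\cdot)-\omega(\beta)$ is a pulse. Shifts translate $\beta$ and fix $F$. It follows that $\nu=\mathrm{Leb}\otimes Q$ for a $\sigma$-finite measure $Q$, which gives \eqref{e:rep}. The map $D_r$ sends $(\beta,F)$ to $(\beta/r,D_rF)$, which gives $Q\circ D_r^{-1}=r^{-\gamma}Q$. Finally, \eqref{e:star} becomes
\begin{equation}\label{e:star2}
\int_s^\infty\!\!\int|F(u+h)-F(u)|^p\,Q(dF)\,du\le Ch^ps^{-\alpha}.
\end{equation}

\medskip\textbf{Step 3: the total displacement.} This step uses only \eqref{e:rep}, \eqref{e:star2}, the scaling of $Q$ and Theorem \ref{t:tails}. The variation of $F$ on $[s,2s]$ is at most
\[
\liminf_{h\downarrow0}\ h^{-1}\int_s^{2s}|F(u+h)-F(u)|\,du .
\]
By H\"older's inequality, Fatou's lemma and \eqref{e:star2}, this variation has $L^p(Q)$ norm at most $Cs^{1-\gamma/p}$. Since $p<\gamma$, these bounds are summable over dyadic $s\ge1$. Thus $F(\infty)$ exists almost everywhere, and $F(s)-F(\infty)\to0$ in $L^p(Q)$. By scaling, $Q(F(\infty)>x)=\widetilde c\,x^{-\gamma}$ for some $\widetilde c\in[0,\infty]$. It follows that $Q(F(s)>1)\to\widetilde c$ as $s\to\infty$.

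Using scaling again,
\[
K^{-\gamma}\mu((1/K,\infty))=\frac{\nu(\omega(K)>1)}K=\frac1K\int_0^KQ(F(s)>1)\,ds+\frac{\nu(\beta<0,\ \omega(K)>1)}K .
\]
For $\varepsilon\in(0,1)$ and large $K$, the last term is at most
\[
\frac{\nu(|\omega(\varepsilon K)|>1/2)}K+\frac{2^p}K\int_{\{\beta<0\}}|\omega(K)-\omega(\varepsilon K)|^p\,d\nu\le C\varepsilon+C\varepsilon^{-\alpha}K^{p-\gamma}.
\]
Letting $K\to\infty$ and then $\varepsilon\to0$ gives $c_+=\widetilde c$. The left tail is treated in the same way.
\end{proof}

\begin{remark}
The expression for $c_m$ is the formula for the cumulants of a Poisson superposition of pulses, that is, of an integrated causal mixed moving average. It extends the formulas of \cite{BN,GLST} from exponential pulses to arbitrary ones. The moments depend on the whole shape of the pulses, while the stable limit depends only on where they end. In particular, $c_*=0$ exactly when almost every pulse returns to zero.
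\end{remark}

\section{Nonlinear systems driven by supOU processes}\label{s:supou}

Condition (M) concerns only deviations of order $t$, and these can often be found from a law of large numbers. We illustrate this on models for which no formula for the characteristic function is available.

Let $\mathcal N$ be a Poisson measure of points $z=(y,\xi,u)$ in $(\R\setminus\{0\})\times(0,\infty)\times\R$ with intensity $\nn(dz)=\mu_L(dy)\,\xi\pi(d\xi)\,du$, where $\pi$ is a probability measure and $\mu_L$ is a L\'evy measure. The centered supOU process without Gaussian component is
\[
U(t)=\int ye^{-\xi(t-u)}\one\{u\le t\}\,(\mathcal N-\nn)(dz).
\]
We assume that, for some $a>0$ and some $p\in[1,2]$ with $p<1+\alpha$,
\begin{equation}\label{e:supou}
\pi((0,1/t])\sim\rho(t),\qquad\int_{|y|\le1}|y|^p\mu_L(dy)+\int_{|y|>1}e^{a|y|}\mu_L(dy)<\infty .
\end{equation}
Let $\varpi$ be a finite measure on $[0,\infty)$ with finite moments of all orders. Let $\Theta:L^1(\varpi)\to\R$ satisfy $|\Theta(f)-\Theta(f')|\le\int|f-f'|\,d\varpi$, and put
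\begin{equation}\label{e:system}
X(k)=\Theta(U(k-\cdot))-\E\,\Theta(U(-\cdot)).
\end{equation}
This includes the sampled and the integrated supOU process. It also includes Lipschitz observables of the stationary solution of $\dot x=-G(x)+U(t)$, where $G$ is Lipschitz and $G'$ is bounded below by a positive constant.

Define the response of the system to a constant input $c$, and an associated integral, by
\[
R(c)=\E\,\Theta(U(-\cdot)+c)-\E\,\Theta(U(-\cdot)),\qquad\Lambda(y)=\int_0^y\frac{R(c)}c\,dc .
\]
The function $R$ is Lipschitz and $R(0)=0$.

\begin{theorem}\label{t:supou}
Under \eqref{e:supou}, the sequence \eqref{e:system} satisfies (M) and (W), so the results of Section \ref{s:limit} apply. Formula \eqref{e:rep} holds with $Q$ equal to the image of $\mu_L(dy)\,\alpha\zeta^\alpha d\zeta$, $\zeta>0$, under
\[
(y,\zeta)\mapsto F_{y,\zeta},\qquad F_{y,\zeta}(s)=\int_0^{s_+}R(ye^{-\zeta r})\,dr,
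\]
and
\begin{equation}\label{e:cpm}
c_\pm=\frac{\alpha}{1+\alpha}\int\big(\Lambda(y)_\pm\big)^{1+\alpha}\mu_L(dy).
\end{equation}
\end{theorem}

\begin{proof}
\textbf{Step 1: condition (W).} Let $U^*$ and $X^*$ be obtained by resampling the points with $u\le0$. A compensated Poisson integral of $f$ has $p$-th absolute moment at most $C\int|f|^pd\nn$. Hence, for $s\ge0$,
\[
\E|U(s)-U^*(s)|^p\le C\int e^{-p\xi s}\pi(d\xi)\le C\rho(s).
\]
It follows that $\|X(k)-X^*(k)\|_p\le C\rho(k/2)^{1/p}+C\varpi([k/2,\infty))$. Now \eqref{e:W} follows as in Example \ref{x:shift}.

\medskip\textbf{Step 2: moment bounds.} Suppose that adding a point $z$ changes a square integrable functional $H$ of $\mathcal N$ by at most a deterministic amount $h(z)$. The Clark--Ocone formula \cite{LP} and Kunita's inequality \cite[Theorem 4.4.23]{App} give, for $q\ge2$,
\begin{equation}\label{e:poisson}
\E|H-\E H|^q\le C_q\Big(\int h^2d\nn\Big)^{q/2}+C_q\int h^qd\nn .
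\end{equation}
For $H=Y(t)$ we may take
\[
h(z)=|y|\sum_{k=1}^t\int e^{-\xi(k-s-u)}\one\{u\le k-s\}\,\varpi(ds).
\]
Then $h\le C|y|\min(t,1+1/\xi)$ and $\int h\,\xi\,du\le C|y|t$, so
\begin{equation}\label{e:hq}
\int h^qd\nn\le C_q\,t\int|y|^q\mu_L(dy)\int\min(t,1+1/\xi)^{q-1}\pi(d\xi).
\end{equation}
Let $q>\max(2,2\alpha)$. By Karamata's theorem, \eqref{e:hq} is $O(t^q\rho(t))$. Also $\int h^2d\nn\le t^{\max(1,2-\alpha)+o(1)}$, so the first term in \eqref{e:poisson} is $o(t^q\rho(t))$. Thus $\E|Y(t)|^q=O(t^q\rho(t))$ for all such $q$.

For $\eta\in(0,1)$ let
\[
E=\{|y|>\eta,\ \ \eta<t\xi<1/\eta,\ \ |u|<t/\eta^2\},
\]
so that $\nn(E)=O(\rho(t))$. Repeat the estimate \eqref{e:hq} on the complement of $E$ and divide by $t^q\rho(t)$. The parts $|y|\le\eta$, $t\xi\le\eta$ and $t\xi\ge1/\eta$ contribute in the limit at most $C\int_{|y|\le\eta}|y|^q\mu_L(dy)$, $C\eta^\alpha$ and $C\eta^{q-\gamma}$. On the remaining part, $h=0$ for $u>t$, and
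\[
\int_{u\le-t/\eta^2}h\,\xi\,du\le C|y|t\big(e^{-1/(2\eta)}+o(1)\big).
\]
Consequently
\begin{equation}\label{e:small}
\lim_{\eta\to0}\ \limsup_{t\to\infty}\ \frac1{t^q\rho(t)}\int_{E^c}h^qd\nn=0 .
\end{equation}

\medskip\textbf{Step 3: one slow pulse.} Let $f\ge0$ be a bounded Lipschitz function on $\R$ that vanishes near $0$. Let $Y^\circ$ be the value of $Y(t)$ after the points in $E$ are deleted, with the compensator and the centering unchanged. Let $Y_z$ be the value of $Y(t)$ after the point $z$ is added. Conditioning on the number of points in $E$, and using $P(\mathcal N(E)>0)=O(\rho(t))$, we get
\[
\E f(Y(t)/t)=\E f(Y^\circ/t)+\int_E\E f(Y_z/t)\,\nn(dz)+O(\rho(t)^2).
\]
We have $|\E Y^\circ|\le\int_Eh\,d\nn=o(t)$. By \eqref{e:poisson} and \eqref{e:small}, $\limsup_t\E f(Y^\circ/t)/\rho(t)$ tends to $0$ as $\eta\to0$.

In the coordinates $\zeta=t\xi$ and $v=u/t$, the restriction of $\nn/\rho(t)$ to $E$ converges weakly to the corresponding restriction of $\mu_L(dy)\,\alpha\zeta^\alpha d\zeta\,dv$. Adding $z$ adds $\varphi(s/t)$ to $U(s)$, where $\varphi(s)=ye^{-\zeta(s-v)}\one\{s\ge v\}$ has total variation $2|y|$. The Lipschitz property of $\Theta$ therefore gives
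\[
\frac{Y_z}t=\frac1t\sum_{k=1}^t\Big(\Theta\big(U(k-\cdot)+\varphi(k/t)\big)-\E\,\Theta(U(-\cdot))\Big)+O(|y|/t).
\]
Replace $\varphi$ by a function that is constant on each of $l$ equal subintervals of $[0,1]$. This changes the right side by $O(|y|/l)+o(1)$. On each subinterval apply the ergodic theorem to the sequence $\Theta(U(k-\cdot)+c)$, which is a function of an i.i.d.\ sequence. By the Lipschitz property, the convergence is uniform in $|c|\le|y|$. Letting $l\to\infty$, we obtain
\[
Y_z/t\to\int_0^1R(\varphi(s))\,ds=F_{y,\zeta}(1-v)-F_{y,\zeta}(-v)
\]
in $L^1$, uniformly in $(\zeta,v)$ for fixed $y$. Letting $t\to\infty$ and then $\eta\to0$ shows that $\E f(Y(t)/t)/\rho(t)\to\int f\,d\mu$, with $\mu$ given by \eqref{e:rep}.

\medskip\textbf{Step 4: the constants.} The bounds of Step 2 at orders $m-1$ and $m+1$ control small and large values of $Y(t)/t$. Hence $\E Y(t)^m/(t^m\rho(t))\to c_m=\int y^m\mu(dy)$ for large $m$. The quantity $|F_{y,\zeta}(1-v)-F_{y,\zeta}(-v)|$ is at most $C|y|\min(1,1/\zeta)$, and its integral over $v$ is at most $C|y|/\zeta$. Therefore $|c_m|\le C^m\int|y|^m\mu_L(dy)\le C^mm!$, and (M) holds.

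Since $D_rF_{y,\zeta}=F_{y,r\zeta}$, the measure $Q$ has the required scaling. It satisfies \eqref{e:star2} because $|F_{y,\zeta}(u+h)-F_{y,\zeta}(u)|\le Ch|y|e^{-\zeta u}$. Step 3 of the proof of Theorem \ref{t:structure} now gives \eqref{e:total}. As $F_{y,\zeta}(\infty)=\Lambda(y)/\zeta$, this is \eqref{e:cpm}.
\end{proof}

For the integrated supOU process, $R(c)=c$ and $\Lambda(y)=y$. Then \eqref{e:cpm} agrees with the constants that \cite{GLT} obtained from the characteristic function. We close by showing that the condition $p<1+\alpha$ is sharp.

\begin{example}\label{x:sharp}
Let $\alpha<1$, $\rho(t)=t^{-\alpha}$ for $t\ge1$, and $p\in[1+\alpha,2]$. Take $X(k)=U(k)$, where $\mu_L$ is a point mass and $\pi$ is as in \eqref{e:supou}. This sequence satisfies (M) with $c_*>0$. Step 1 above shows that it satisfies \eqref{e:W} for the chosen $p$. Let $\epsilon_k$ be i.i.d.\ standard normal and independent of $X$, and put
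\[
X'(k)=X(k)+\sum_{j\ge1}j^{-1/2-\alpha/p}\epsilon_{k-j}.
\]
Resampling the $\epsilon_j$ with $j\le0$ changes the Gaussian term by a variable whose $p$-th absolute moment is $O(k^{-\alpha})$. So $X'$ also satisfies \eqref{e:W} with this $p$.

The Gaussian term has covariance asymptotic to a multiple of $k^{-2\alpha/p}$, and $2\alpha/p<1$. Its partial sums, divided by $t^H$ with $H=1-\alpha/p$, converge to a fractional Brownian motion. Their $L^m$ norms are $O(t^H)=o(t^{1-\alpha/m})$ for $m\ge3$. Hence $X$ and $X'$ have the same amplitudes $c_m$.

Their limits are different. If $p>1+\alpha$, then $H>1/(1+\alpha)$ and $X'$ is attracted to fractional Brownian motion. If $p=1+\alpha$, the limit for $X'$ is the sum of the stable process and an independent fractional Brownian motion. Thus for every $p\in[1+\alpha,2]$, the bound \eqref{e:W} and the high order moments no longer determine the limit.
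\end{example}

\begin{remark}
Integrated supOU processes with a Gaussian component, or with Blumenthal--Getoor index above $1+\alpha$, can have limits with dependent increments when $\alpha<1$ \cite{GLT}. They lie on the other side of the threshold $p=1+\alpha$. We have not addressed functional convergence, or the transition between Gaussian and power tails at $\alpha=1$. For $\alpha>1$, the variance $\sigma^2$ is the one constant in Section \ref{s:limit} that the $c_m$ do not determine.
\end{remark}

\end{document}
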